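# Lagrangian intersections along the whole solution set: a complete equivariant linkage theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The linkage theorem of McLachlan and Offen describes a family of Lagrangian intersections, near one point, by the critical points of a family of functions. We classify such families near an arbitrary closed set of intersection points, equivariantly for any compact group of symplectic and antisymplectic symmetries. The complete invariant is the ideal $I$ of the intersection together with the action form modulo $d(I^2)$, and every locally admissible invariant occurs. We deduce a local classification with symmetry, an exact criterion for a single finite-dimensional gradient problem to describe a compact set of solutions, and normal forms for periodic pitchfork bifurcations of all orders.

## 1. Introduction

Let $\phi_\mu$ be a family of symplectic maps of $(P,\Omega)$. A Lagrangian boundary value problem asks for the intersection of $L=\operatorname{graph}\phi_\mu$ with a Lagrangian boundary condition $\Lambda$ in $(P\times P,\ \mathrm{pr}_2^*\Omega-\mathrm{pr}_1^*\Omega)$.

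### 1.1 Known results

McLachlan and Offen [MO] proved that near one solution such a problem has the catastrophe set of a family of functions. They left open which group actions lead to symmetric functions.

The strongest subsequent version I know is due to Offen [O], extending Golubitsky and Guillemin [GG]. Germs of Lagrangian pairs at an isolated intersection point are classified by function germs up to stable right equivalence, and families by unfoldings. Offen also shows that a symplectic symmetry preserves a given generating function exactly when it agrees on $\Lambda$ with a cotangent lift.

Along larger sets, normal forms are known under regularity assumptions: for one Lagrangian [W], for clean intersections [P], and for stratified subspaces that are smoothly locally trivial with conical fibres [KTZ].

Joyce [J] introduced the potential modulo the square of its Jacobian ideal, under the name *d-critical structure*. Algebraic and holomorphic Lagrangian intersections carry such a structure [J, Bu]. Our invariant is a smooth, parametric refinement of this idea. What is new is that it is **complete** and **always realised**, along any closed set, with no isolatedness, cleanness or finite determinacy assumption.

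### 1.2 Setting

Everything is $C^\infty$. Fix a parameter manifold $B$, a compact Lie group $G$ acting on $B$, and a character $\chi:G\to\{\pm1\}$. Both $B$ and $G$ may be trivial.

Manifolds and embedded submanifolds come with submersions to $B$, and maps lie over $B$. Actions of $G$ cover its action on $B$. Tangent spaces, forms and $d$ are taken **along the fibres**, while coefficients are smooth on the total space.

A function or form $\theta$ is *$\chi$-invariant* if $g^*\theta=\chi(g)\theta$. On cotangent and dual bundles, $G$ acts by the dual action multiplied by $\chi$. The canonical form $\vartheta=p\,dx$ is then $\chi$-invariant, and we use the symplectic form $d\vartheta$.

We write $J_Y$ for the ideal sheaf of a submanifold $Y$, $\theta|_Y$ for pullback, and $\langle\theta\rangle$ for the ideal generated by the coefficients of $\theta$.

A **pair** consists of:

- a $G$-manifold $M$ with a $\chi$-invariant fibrewise symplectic form $\omega$;
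- invariant fibrewise Lagrangian submanifolds $L$ and $\Lambda$;
- a closed invariant set $K\subset L\cap\Lambda$.

For example, $K$ may be a point, a branch with all its bifurcation points, or the whole solution set. All objects are germs along $K$. An isomorphism of pairs is an equivariant symplectomorphism germ matching $L$, $\Lambda$ and $K$.

Call an ideal sheaf on $L$ *invariant* if its pullbacks under the action and the projection $G\times L\to L$ generate the same ideal.

**Definition.** A **critical structure** on $(L,K)$ consists of an invariant ideal sheaf $I$ whose elements vanish on $K$, and a class $[\alpha]$ of closed $\chi$-invariant 1-forms. Two forms are identified if they differ by $du$, where $u$ is a section of $I^2$ on a neighbourhood of $K$. We require that

$$\text{near each point of }K\text{ there is }u\in I^2\text{ with }I=\langle\alpha+du\rangle. \tag{1}$$

The local function $u$ in (1) need not have any symmetry. Note that (1) implies $\langle\alpha\rangle\subset I$. An isomorphism of critical structures is an equivariant diffeomorphism germ matching $K$, $I$ and $[\alpha]$.

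Given a pair, choose a $\chi$-invariant 1-form $\lambda$ with $d\lambda=\omega$ and $\langle\lambda\rangle\subset J_\Lambda$. Put

$$I=J_\Lambda|_L,\qquad \alpha=-\lambda|_L. \tag{2}$$

### 1.3 Results

**Theorem A (classification).** *Formula (2) defines a critical structure independent of $\lambda$. Moreover:*

1. *An equivariant diffeomorphism germ $(L,K)\to(L',K')$ extends to an isomorphism of pairs if and only if it is an isomorphism of critical structures.*
2. *Every critical structure on $(L,K)$ comes from a pair with $M=T^*L$.*

*Thus isomorphism classes of pairs and of critical structures are in bijection.*

**Theorem B (symmetry).** *Let $K=\{z\}$ be fixed by $G$ and lie over $\mu_0$. Put $N=T_zL\cap T_z\Lambda$ and $W=T_zL/N$. The pair is isomorphic to*

$$L=\{p=0,\ \eta=0\},\qquad \Lambda_f=\{p=\partial_xf(\mu,x),\ w=0\}$$

*in $B\times T^*N\times T^*W\ni(\mu;x,p;w,\eta)$. Here $f$ is $\chi$-invariant, and its first and second $x$-derivatives vanish at $(\mu_0,0)$.*

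*Two such models are isomorphic if and only if $W\cong W'$ as representations and $f'\circ r=f+c(\mu)$ for some function $c$ and some equivariant diffeomorphism germ $r:B\times N\to B\times N'$ preserving $(\mu_0,0)$.*

We call $f$ the *reduced function*. To apply Theorem B to boundary value problems, let $\Psi^*\Omega=\epsilon\Omega$ with $\epsilon=\pm1$.

- If $\Psi\phi=\phi\Psi$, then $(a,b)\mapsto(\Psi a,\Psi b)$ preserves $L$, with $\chi=\epsilon$.
- If $\Psi\phi=\phi^{-1}\Psi$, then $(a,b)\mapsto(\Psi b,\Psi a)$ preserves $L$, with $\chi=-\epsilon$.

So every compact Lie group of such maps preserving $\Lambda$ and $z$ yields a $\chi$-invariant critical point problem. This answers the question of [MO] for compact groups. The conclusion fails for $G=\mathbb Z$ (Section 5).

Next we ask when the conclusion of the linkage theorem holds along all of $K$, allowing auxiliary variables. A **gradient presentation** is a $G$-manifold $\tilde L$ containing $L$ as an invariant submanifold, with a closed $\chi$-invariant 1-form $\beta$ near $K$ such that

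$$\langle\beta\rangle=\tilde I:=\{\sigma:\sigma|_L\in I\},\qquad \beta|_L\in[\alpha].$$

Such a $\beta$ is exact near $K$ if and only if $\alpha$ is, because a tubular neighbourhood retracts to $L$.

**Theorem C (global linkage).**

1. *A gradient presentation with $\tilde L=L$ exists if and only if $TM|_K$ has an invariant Lagrangian subbundle transverse to both $TL$ and $T\Lambda$.*
2. *For compact $K$, a gradient presentation exists if and only if, for some $G$-vector bundle $W$ over $K$, the bundles $TL\oplus W$ and $T\Lambda\oplus W^*$ are homotopic through invariant Lagrangian subbundles of $TM|_K\oplus W\oplus W^*$.*

*For trivial $G$, the condition in part 2 is the vanishing of the stable Maslov class in $[K,U/O]=KO^1(K)$.*

This obstruction class is classical [KS]. It also governs the existence of generating families for one Lagrangian in a fixed cotangent bundle, by Giroux and Latour [Gi, La]; see also [CS]. Theorem A shows that it obstructs any gradient problem with the same equations and the same action modulo $I^2$, however that problem was obtained.

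Section 7 proves **Theorem D**, which extends the periodic pitchfork theorem of [MO] to tangencies of every dimension and order.

## 2. The invariant

We use the tubular neighbourhood theorem, the relative Poincaré lemma, and Weinstein's theorem [W]. The last identifies a neighbourhood of a Lagrangian $L$ with a neighbourhood of the zero section of $T^*L$, with fibres tangent to any prescribed Lagrangian complement of $TL$.

The usual proofs work in our setting. Invariant metrics and invariant Lagrangian complements exist by averaging. The fibrewise exponential map, the radial homotopy operator and Moser's flow are then equivariant.

To *patch* local functions or sections means to combine them by a partition of unity and then average over $G$, with weight $\chi$ where appropriate. Patching preserves the property of having coefficients in $I^k$, for any locally finitely generated invariant ideal $I$. Indeed, if $u\in I^k$, then $u(gx)$ is locally a combination of products of generators at $x$, with coefficients smooth in $(g,x)$. These can be integrated using a partition of unity on $G$.

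**Lemma 1.** *Let $\mathcal J\supset J_Y$ be an ideal. Let $\theta$ be a closed 1-form with $\theta|_Y=0$ and $\langle\theta\rangle\subset\mathcal J$. Then $\theta=d\Theta$ near $Y$, with $\Theta\in\mathcal J^2$.*

*Proof.* The relative Poincaré lemma gives a unique primitive germ $\Theta\in J_Y$. In coordinates with $Y=\{w=0\}$, Taylor's formula gives $\Theta\equiv\sum w_i\,\partial_{w_i}\Theta \pmod{J_Y^2}$. ∎

By uniqueness, this primitive is $\chi$-invariant if $Y$ is invariant and $\theta$ is $\chi$-invariant.

**Formula (2) is well defined.** A Weinstein chart for $\Lambda$ supplies a form $\lambda$. By Lemma 1, two choices differ by $d\Theta$ with $\Theta\in J_\Lambda^2$, so they give the same class. The ideal $I$ is invariant because $L$ and $\Lambda$ are invariant submanifolds.

Near $z\in K$, ignore $G$ and choose a Weinstein chart for $\Lambda$ whose fibre at $z$ is transverse to $L$. The base coordinates $x$ are then coordinates on $L$, and $\langle p\,dx|_L\rangle=\langle p|_L\rangle=I$. This proves (1).

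The construction is natural, which gives the "only if" in Theorem A(1). Taking $\lambda=\vartheta-\pi^*\beta$, we see that the graph of a closed form $\beta$ in $T^*L$ has structure $(\langle\beta\rangle,[\beta])$.

**Example.** Take $L=\mathbb R_\mu\times S^1$ and $K=\{\mu=0\}$. The forms $\mu\,d\theta$ and $(\mu+\mu^2)d\theta$ both have $I=\langle\mu\rangle$, and locally they differ by $d(\mu^2\theta)\in d(I^2)$. Their periods differ, so the pairs are not isomorphic over $B$. Thus $[\alpha]$ contains more information than its germs at points.

## 3. Completeness

We use the convention $\iota_{X_H}\omega=dH$. In a cotangent bundle, $\pi^*w$ then generates translation by $t\,dw$.

Call an isotopy *admissible* if it is generated by $\chi$-invariant Hamiltonians $H_t\in J_L^2$, $0\le t\le1$. It is equivariant and fixes $L$ pointwise. Hence it exists near $K$ for all $t\in[0,1]$ and preserves critical structures.

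**Lemma 2.** *Suppose that $\Lambda,\Lambda'\subset M$ induce the same critical structure on $(L,K)$, and that $T_z\Lambda=T_z\Lambda'$ for all $z\in K$. Then an admissible isotopy takes $\Lambda$ to $\Lambda'$.*

*Proof.* Identify $M$ with $T^*\Lambda$, with projection $\pi$. Near $K$, $\Lambda'$ is the graph of a closed $\chi$-invariant form $\beta$, which vanishes on $K$ together with its fibrewise first derivatives. Note that $L$ need not be a graph.

*Step 1: a primitive of $\beta$.* Use $\vartheta$ and $\vartheta-\pi^*\beta$ in (2). Equality of the classes gives $\pi^*\beta|_L=du$ with $u\in I^2$, and we may take $u$ to be $\chi$-invariant. By patching, extend $u$ to a $\chi$-invariant $U\in J_\Lambda^2$.

Equality of the ideals means
$$\mathcal J:=J_L+J_\Lambda=J_L+J_{\Lambda'}.$$
Both $p_i$ and $p_i-\beta_i(x)$ lie in $\mathcal J$, so $\langle\pi^*\beta\rangle\subset\mathcal J$. Lemma 1 with $Y=L$ gives $\pi^*\beta-dU=d\Theta$ with $\Theta\in\mathcal J^2$. Restricting to $\Lambda$, we obtain
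$$\beta=dw,\qquad w=\Theta|_\Lambda\in(J_L|_\Lambda)^2,$$
with $w$ $\chi$-invariant.

*Step 2: the Hamiltonian.* Put $\Lambda_t=\operatorname{graph}(t\,dw)$. We seek $H_t\in J_L^2$ that equals $\pi^*w$ on $\Lambda_t$.

Work near $z\in K$, suppressing $\mu$. Let $F=(F_1,\dots,F_n)^T$ be regular defining equations of $L$, and put
$$\sigma_t(x)=F(x,t\nabla w(x)),\qquad R=\partial_xF(z),\qquad D=\partial_pF(z).$$
Since $L$ is Lagrangian, the Poisson brackets of the $F_i$ vanish at $z$. That is,
$$DR^T=RD^T.$$

By Step 1, $w=\frac12\sigma_0^Th\,\sigma_0$ for a smooth symmetric matrix $h(x)$. Hence $\nabla w=E\sigma_0$ for a smooth matrix $E$ with $E(z)=R^Th(z)$. The Hessian of $w$ vanishes at $z$, so
$$R^Th(z)R=0.$$

Hadamard's lemma gives $\sigma_t=(1+tC_t)\sigma_0$, with $C_t(x)$ smooth and $C_t(z)=DR^Th(z)$. The two identities above show that this matrix is nilpotent:
$$C_t(z)^2=DR^Th\,DR^Th=D(R^ThR)D^Th=0.$$
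Therefore $A_t=(1+tC_t)^{-1}$ exists on one neighbourhood of $z$ for all $t\in[0,1]$. The function
$$H_t(x,p)=\tfrac12F(x,p)^TA_t(x)^Th(x)A_t(x)F(x,p)$$
lies in $J_L^2$ and equals $\pi^*w$ on $\Lambda_t$. Both properties survive patching, which gives a $\chi$-invariant $H_t$ near $K$.

*Step 3: the flow.* Since $H_t-\pi^*w$ vanishes on the Lagrangian $\Lambda_t$, its Hamiltonian vector field is tangent to $\Lambda_t$. The flow of $\pi^*w$ takes $\Lambda_0$ to $\Lambda_t$, and hence so does the flow of $H_t$. ∎

**Proposition 3.** *Lemma 2 holds without the tangency assumption.*

*Proof.* Now identify $M$ with $T^*L$. For $z\in L$, the symplectic automorphisms of $T_zM=T_zL\oplus T_z^*L$ that fix $T_zL$ pointwise are the shears
$$s_S(v,p)=(v+Sp,p),\qquad S\in\operatorname{Sym}^2T_zL.$$
For a smooth field $S$, the time-one map of $-\frac12S(p,p)\in J_L^2$ has derivative $s_S$ along $L$.

For $z\in K$, put
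$$N_z=\bigcap_{\sigma\in I}\ker d_z\sigma=T_zL\cap T_z\Lambda=T_zL\cap T_z\Lambda'.$$
A Lagrangian subspace meeting $T_zL$ in $N_z$ has the form
$$\{(v,p):p\in N_z^\circ,\ v+N_z=Ap\},$$
where $A$ is a symmetric form on the annihilator $N_z^\circ$. The shear $s_S$ adds $S|_{N_z^\circ}$ to $A$. Thus
$$\mathcal S_z=\{S:s_S(T_z\Lambda)=T_z\Lambda'\}$$
is a nonempty affine space.

The dimension of $\mathcal S_z$ may jump with $z$, but smooth local selections exist. Fix $z_0\in K$. A shear makes $\Lambda$ tangent to $\Lambda'$ at $z_0$. Lemma 2, for the set $\{z_0\}$ and the trivial group, then gives a symplectomorphism germ $\Phi$ that fixes $L$ pointwise and takes $\Lambda$ to $\Lambda'$. Along $L$ we have $d_z\Phi=s_{S(z)}$ with $S$ smooth, and $S(z)\in\mathcal S_z$ for all $z\in K$ near $z_0$.

Since the spaces $\mathcal S_z$ are affine and permuted by $G$, these selections can be patched. The resulting admissible flow makes $\Lambda$ tangent to $\Lambda'$ along all of $K$. Apply Lemma 2 and concatenate the two isotopies. ∎

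**Proof of Theorem A(1).** Weinstein charts for $L$ and $L'$, together with the cotangent lift of the given diffeomorphism, reduce the statement to Proposition 3. ∎

For a clean intersection $Z$ we have $I=J_Z$, and Lemma 1 gives $[\alpha]=0$. So Theorem A contains Poźniak's normal form.

## 4. Realisation

Let $Y\subset L$ be an invariant submanifold and $\alpha$ a closed $\chi$-invariant 1-form on $L$. Define
$$\Lambda(Y,\alpha)=\{(y,p)\in T^*L:\ y\in Y,\ p|_{T_yY}=\alpha|_{T_yY}\}.$$
This is the conormal bundle of $Y$ translated by $\alpha$, so it is an invariant Lagrangian. Its ideal on $L$ is
$$I(Y,\alpha)=\{\sigma:\sigma|_Y\in\langle\alpha|_Y\rangle\}.$$

**Lemma 4.** *If $\langle\alpha\rangle\subset I(Y,\alpha)$, then the class of $\Lambda(Y,\alpha)$ is $[\alpha]$.*

*Proof.* Let $\xi$ be the Euler field of an invariant tubular neighbourhood of $Y$. In bundle coordinates $(x,w)$ with momenta $(p,\eta)$, subtracting from $\vartheta$ the differential of the function "pairing with $\xi$" gives $p\,dx-w\,d\eta$. This primitive has coefficients vanishing on the conormal bundle.

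Pull it back by translation by $-\alpha$ to get a form $\lambda$ allowed in (2). Then $-\lambda|_L=\alpha-d(\alpha(\xi))$, and $\alpha(\xi)\in\langle\alpha\rangle J_Y\subset I(Y,\alpha)^2$. ∎

For the rest of this section fix a critical structure $(I,[\alpha])$, and put $N_z=\bigcap_{\sigma\in I}\ker d_z\sigma$.

**Lemma 5.** *For $z\in K$ there is an invariant submanifold $Y$ near the orbit $Gz$ with $J_Y\subset I$ and $T_zY=N_z$. For any such $Y$, the Lagrangian $\Lambda(Y,\alpha)$ realises $(I,[\alpha])$ near $Gz$.*

*Proof.* The spaces $E_y=T_yL/N_y$ form a $G$-vector bundle over $Gz$. Extend it to an invariant neighbourhood of the orbit. We want a section $\sigma$ of $E$ with $\langle\sigma\rangle\subset I$ whose derivative at each $y\in Gz$ is the quotient map $T_yL\to E_y$.

Locally, choose $\sigma_i\in I$ whose differentials form a basis of $N_y^\circ$ along the orbit. Take $\sigma=\sum\sigma_ie_i$, where $e_i$ extends the dual frame. These sections vanish on the orbit, so both conditions survive patching. Put $Y=\sigma^{-1}(0)$.

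Now let $Y$ be any submanifold as stated. By Lemma 4 and invariance, it suffices to show that $\bar I:=I|_Y$ equals $\langle\alpha|_Y\rangle$ near $z$.

Take $\gamma=\alpha+du$ as in (1), and coordinates with $Y=\{w=0\}$. Write $\gamma=a\cdot dx+b\cdot dw$. The derivative of $\gamma$ at $z$ is a symmetric form with kernel $N_z=T_zY$, so $d_za=0$.

Since $J_Y\subset I$, we have $w=Q_1a+Q_2b$ for smooth matrices $Q_1,Q_2$. Differentiating at $z$ shows that the square matrix $Q_2(z)$ is invertible. Thus $b=-Q_2^{-1}Q_1a$ on $Y$, and $\bar I=\langle\gamma|_Y\rangle$.

Every element of $\bar I$ has zero differential at $z$. Hence $\langle du|_Y\rangle\subset\mathfrak m_z\bar I$, where $\mathfrak m_z$ is the maximal ideal at $z$. Nakayama's lemma gives $\bar I=\langle\alpha|_Y\rangle$. ∎

Gluing local models can change the global class, as the example in Section 2 suggests. The next lemma corrects this.

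**Lemma 6.** *Suppose $\Lambda\subset T^*L$ realises $(I,[\alpha_0])$, and $\alpha-\alpha_0\in d(I^2)$ near each point of $K$. Then a translate of $\Lambda$ realises $(I,[\alpha])$.*

*Proof.* We may take $\alpha_0=-\lambda|_L$ as in (2). Write $\alpha-\alpha_0=du_i$ locally, with $u_i\in I^2$, and put $u=\sum\rho_iu_i$ for a partition of unity $\rho_i$. The closed form
$$\delta=\alpha-\alpha_0-du=-\sum u_i\,d\rho_i$$
satisfies $\langle\delta\rangle\subset I^2$. After averaging, $u$ and $\delta$ are $\chi$-invariant, and still $u\in I^2$ and $\langle\delta\rangle\subset I^2$.

Let $\tau$ be translation by $-\delta$, and put $\Lambda'=\tau^{-1}(\Lambda)$. If $F$ is a local system of defining equations for $\Lambda$, then
$$F(x,-\delta(x))\equiv F(x,0)\pmod{I^2}.$$
By Nakayama's lemma, $\Lambda'$ has ideal $I$.

The relative Poincaré lemma gives $\lambda=\vartheta-\pi^*\alpha_0+d\Theta$ with $\Theta\in J_L$. Therefore
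$$-\tau^*\lambda|_L=\alpha_0+\delta-d\big(\Theta(x,-\delta(x))\big).$$
Since $\Theta(x,-\delta(x))\in\langle\delta\rangle\subset I^2$, this form represents $[\alpha]$. ∎

**Proof of Theorem A(2).** Call a closed invariant set $A\subset K$ *good* if the germ of $(I,[\alpha])$ along $A$ is realised in $T^*L$. We first show that the union of two good sets $A_1,A_2$ is good.

Let $\Lambda_1,\Lambda_2$ be realisations. Proposition 3 gives an admissible isotopy taking $\Lambda_1$ to $\Lambda_2$ near $A_1\cap A_2$. Multiply its Hamiltonian by an invariant cutoff equal to one near $A_1\cap A_2$. The new isotopy is admissible near all of $L$. Applying it to $\Lambda_1$, we may assume that $\Lambda_1=\Lambda_2$ in an invariant neighbourhood $O$ of $A_1\cap A_2$.

Choose disjoint invariant neighbourhoods $O_i$ of the disjoint closed sets $A_i\setminus O$, and use $\Lambda_i$ in $O\cup O_i$. This defines an invariant Lagrangian along $A_1\cup A_2$. It has ideal $I$, and it has the required class near each point. By Lemma 6, $A_1\cup A_2$ is good.

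By Lemma 5, every orbit has a good compact neighbourhood in $K$. So all compact invariant subsets of $K$ are good.

Finally, choose a proper invariant function $\rho:L\to[0,\infty)$, and put $K_j=K\cap\rho^{-1}[j,j+1]$. The sets $K_j$ with $j$ even are good and have pairwise disjoint neighbourhoods, so their union is good. The same holds for odd $j$. Thus $K$ is a union of two good sets. ∎

## 5. Proof of Theorem B

Take $Y$ from Lemma 5. By averaging coordinate functions at the fixed point, identify $(L,Y)$ equivariantly with $(B\times N\times W,\ B\times N\times0)$. Define $f$ by
$$df=\alpha|_Y,\qquad f(\mu,0)=0. \tag{3}$$
Then $f$ is $\chi$-invariant. Its first derivatives lie in $I|_Y$, so they vanish at $z$ together with their differentials. We have $\Lambda(Y,\alpha)=\Lambda_f$. Lemma 5 and Theorem A now give the normal form.

If $r$ and an isomorphism $W\cong W'$ are given, their cotangent lifts identify the two models.

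Conversely, let an isomorphism of models restrict to $h:L\to L'$. Its derivative maps $N$ onto $N'$, so $W\cong W'$. Also, the composition $r$ of $h|_Y$ with the projection to $Y'$ is an equivariant diffeomorphism germ.

By Lemma 4, the two classes are $[df]$ and $[df']$. Restricting $h^*[df']=[df]$ to $Y$ gives
$$f'\circ r=f+c(\mu)+u,\qquad u\in\langle\partial_xf\rangle^2.$$
By averaging, we may take $c$ and $u$ to be $\chi$-invariant.

We finish with the homotopy argument of Tougeron [T, GG]. Since $\partial_x^2f(z)=0$, we have $\partial_x(f+tu)=(1+tC)\partial_xf$ with $C(z)=0$. Hence the equation
$$X_t(f+tu)=-u$$
has a smooth solution $X_t$, $0\le t\le 1$, with $X_t(z)=0$. Its $G$-average is also a solution. The flow $\psi_t$ of the average is equivariant and satisfies $(f+u)\circ\psi_1=f$. Replace $r$ by $r\circ\psi_1$. ∎

**The mixed normal form is needed.** Let $(x,p)\mapsto(x,-p)$ act on the two coordinate axes in $\mathbb R^2$. There is no third invariant line. So no equivariant cotangent chart makes one axis a graph over the other.

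**Compactness is needed.** Take $L=\{p=0\}$ and $\Lambda=\{p=3x^2\}$. The germ $h(x)=x+x^2$ preserves $I=\langle x^2\rangle$, and it preserves $x^3$ modulo $I^2$. By Theorem A it extends to a symplectic automorphism of the pair, which generates an action of $\mathbb Z$ by germs.

Any $f$ with $\langle df\rangle=I$ has the form $\text{const}+ax^3+O(x^4)$ with $a\ne0$. Then $f\circ h-f=3ax^4+O(x^5)$. So no invariant function describes this intersection.

## 6. Proof of Theorem C

**Part 1.** By Theorem A, a presentation with $\tilde L=L$ exists exactly when the pair is isomorphic, by a map fixing $L$ pointwise, to $(T^*L,L,\operatorname{graph}\beta)$. In that case the cotangent fibres give a common transversal.

Conversely, Lagrangian complements of $TL$ are the sections of an affine bundle. A continuous common transversal over $K$ can therefore be extended, smoothed and averaged while remaining transverse to $T\Lambda$ on $K$. In the corresponding Weinstein chart, $\Lambda$ is a graph near $K$.

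**Part 2, reduction to linear algebra.** Take $M=T^*L$. By the tubular neighbourhood theorem, we may take $\tilde L$ to be a $G$-vector bundle $\pi:W\to L$. Put
$$\tilde\Lambda=\{\xi\in T^*\tilde L|_L:\ \xi|_{TL}\in\Lambda\}.$$
Locally this is the product of $\Lambda$ with a cotangent fibre. It is an invariant Lagrangian with ideal $\tilde I$. Along $K$, the tangent bundles of $\tilde L$ and $\tilde\Lambda$ are $TL\oplus W$ and $T\Lambda\oplus W^*$.

Let $[\tilde\alpha]$ be the class of $\tilde\Lambda$. Extending covectors by zero on $W$ embeds $T^*L$ symplectically in $T^*\tilde L$ and maps $\Lambda$ into $\tilde\Lambda$. Pulling back the primitive in (2) gives $\tilde\alpha|_L\in[\alpha]$.

If $\beta$ is a gradient presentation, then $(\beta-\tilde\alpha)|_L=du$ with $u\in I^2$. Lemma 1, applied to $\beta-\tilde\alpha-d\pi^*u$, gives $\beta\in[\tilde\alpha]$. So presentations on $\tilde L$ are exactly the forms in $[\tilde\alpha]$ that generate $\tilde I$. By Part 1, one exists if and only if $TL\oplus W$ and $T\Lambda\oplus W^*$ have an invariant common transversal.

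Lagrangians with a common transversal are homotopic, by linear interpolation. This proves necessity. Every $G$-vector bundle on compact $K$ extends to a neighbourhood [Se], where it can be smoothed. So sufficiency follows from the next claim.

**Claim.** *Let $V$ and $\ell$ be homotopic invariant Lagrangian subbundles of a symplectic bundle $E$ over $K$. Then $V\oplus U$ and $\ell\oplus U^*$ have an invariant common transversal for some $G$-bundle $U$.*

The proof uses Chaperon's composition method [Ch], in the spirit of [Gi, La]. Identify $E=V\oplus V^*$. Say that a $\chi$-invariant quadratic form $Q$ on $V\oplus U$ *generates* $\ell$ if $\partial_uQ:V\oplus U\to U^*$ is onto and
$$\ell=\{(q,\partial_qQ):\partial_uQ=0\}.$$
The zero form on $V$ generates $V$.

Subdividing the homotopy expresses $\ell$ as the image of $V$ under finitely many equivariant symplectic bundle maps close to the identity. For each step one can use the shear along an invariant Lagrangian complement. Each such map $(q,p)\mapsto(q',p')$ has a $\chi$-invariant quadratic generating function $S(q',p)$:
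$$q=q'+\partial_pS,\qquad p'=p+\partial_{q'}S.$$
If $Q$ generates a subbundle, then
$$Q'(q';q,p,u)=Q(q,u)+p(q'-q)+S(q',p)$$
generates its image. Indeed, the critical equations are $\partial_uQ=0$, $p=\partial_qQ$ and $q=q'+\partial_pS$. Their solution space has dimension $\operatorname{rank}V$, so they are independent. By induction, some $Q$ generates $\ell$.

The Lagrangians $V\oplus U$ and $\Gamma=\operatorname{graph}dQ$ are both transverse to $V^*\oplus U^*$. It remains to identify $(V\oplus U,\Gamma)$ with $(V\oplus U,\ell\oplus U^*)$.

The bundle $\Gamma_0=\Gamma\cap(E\oplus U)$ projects isomorphically onto $\ell$. Choose an invariant complement $U'$ of $\Gamma_0$ in $\Gamma$. It is isotropic and dually paired with $U$. The symplectic complement $E'$ of $U\oplus U'$ lies in $E\oplus U$, contains $\Gamma_0$, and projects symplectically onto $E$. The resulting isomorphism
$$E'\oplus U\oplus U'\cong E\oplus U\oplus U^*$$
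is the required identification. This proves the claim.

For trivial $G$, choose $V'$ such that $TL|_K\oplus V'$ is trivial. Then $T\Lambda\oplus V'$ defines a map $K\to U/O$, whose homotopy class is the stable Maslov class. Since $W$ and $W^*$ are homotopic in $W\oplus W^*$, the condition in Part 2 says exactly that this class vanishes. ∎

**Example.** In $T^*(\mathbb R/\pi\mathbb Z)\times T^*\mathbb R\ni(\theta,\tau;x,p)$, let $L=\{\tau=p=0\}$ and
$$\Lambda=\{\tau=s^2/2,\ (x,p)=s(\cos\theta,\sin\theta):s\in\mathbb R\}.$$
These Lagrangians meet in a circle with Maslov number $\pm1$. So there is no gradient presentation along the circle, with any number of auxiliary variables. The same holds along the zero solution of the boundary value problem
$$u''=0,\qquad u(0)=0,\qquad u(1)\cos\mu+u'(1)\sin\mu=0,\qquad \mu\in\mathbb R/\pi\mathbb Z.$$
Thus critical structures cannot be replaced by functions in Theorem A.

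## 7. Periodic pitchforks of all orders

Here $G$ is trivial. Let $\phi_\mu(\theta,a)=(\theta+\nabla H_\mu(a),a)$ be the time-one map of an integrable system in action-angle coordinates, with $\Omega=da\wedge d\theta$. Suppose that $\phi_0$ fixes the torus $\mathcal T_0=\{a=0\}$ pointwise, and that $A=\operatorname{Hess}H_0(0)$ is invertible. By the implicit function theorem, $\mathcal T_0$ continues to a family $\mathcal T_\mu$ of fixed tori.

Let $\Sigma_\mu$ be a family of Lagrangians, and consider the problem
$$y\in\Sigma_\mu,\qquad \phi_\mu(y)\in\Sigma_\mu.$$
Take $z\in\Sigma_0\cap\mathcal T_0$. Put $R=T_z\Sigma_0\cap T_z\mathcal T_0\subset\mathbb R^n$ and $r=\dim R$. For $r=1$ and one parameter, [MO] obtains a pitchfork unless the problem is degenerate.

**Theorem D.** *Suppose the form $A^{-1}$ is nondegenerate on $R$, as is automatic when $A$ is definite. Then the reduced function at $z$ has $r$ variables and, up to a function of $\mu$, is*
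$$f=\sum_{i=1}^r\pm h_i^2.$$
*The signs are those of $A^{-1}|_R$, and the $h_i$ generate the ideal of $\Sigma\cap\mathcal T$.*

*If $r=1$ and $\Sigma_0\cap\mathcal T_0$ has finite multiplicity $k$ at $z$, then in a suitable $\mu$-dependent coordinate*
$$f=\pm\big(x^k+c_{k-2}(\mu)x^{k-2}+\dots+c_0(\mu)\big)^2,\qquad c_j(0)=0.$$

*Proof.* Subtract from $H_\mu$ a linear function whose time-one map is the identity, translate the actions, and subtract a function of $\mu$. We may then assume $H_\mu(0)=0$ and $\nabla H_\mu(0)=0$. Let $X=\nabla H\cdot\partial_\theta$, with flow $\phi^t$.

Let $\psi=(\psi_1,\dots,\psi_n)$ be regular equations for $\Sigma$. Choose a primitive of $\Omega$ of the form $\kappa=\sum\psi_i\kappa_i$. Identify $L$ with $B\times P$. Formula (2) and Cartan's formula give
$$I=\langle\psi,\psi\circ\phi\rangle,\qquad \alpha=\kappa-\phi^*\kappa=dF,\qquad F=H-\int_0^1\kappa(X)\circ\phi^t\,dt.$$

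On $\Sigma$, Hadamard's lemma gives $\psi\circ\phi^t=C_ta$, with $C_t(z)=t\,\partial_\theta\psi(z)A$. Since $\ker\partial_\theta\psi(z)=R$, we have $\ker C_1(z)=A^{-1}R$. Since $\Sigma$ is Lagrangian, $da$ maps $T_z\Sigma$ onto $R^\perp$ with kernel $R$. The hypothesis says that
$$\mathbb R^n=R^\perp\oplus A^{-1}R.$$

Let $C'$ consist of $n-r$ rows of $C_1$ that are independent at $z$. By the preceding facts, $Y=\{C'a=0\}\subset\Sigma$ is regularly cut out, $J_Y\subset I$, and $T_zY=R=N_z$. By (3), the reduced function is $F|_Y$, up to a function of $\mu$.

On $Y$, write $a=Db$, where the columns of $D$ frame $\ker C'$ and $b:Y\to\mathbb R^r$. Then $\langle b\rangle=\langle a\rangle|_Y$. In the integrand
$$\sum_i(\psi_i\circ\phi^t)\,(\kappa_i(X)\circ\phi^t),$$
the second factors lie in $\langle b\rangle$. The first factors are the entries of $C_tDb$, and $C_tD$ vanishes at $z$. Hence
$$F|_Y=\tfrac12b^TQb,\qquad Q(z)=D(z)^TAD(z),$$
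for a smooth symmetric matrix $Q$. The image of $D(z)$ is $A^{-1}R$, so $Q(z)$ is congruent to $A^{-1}|_R$.

Smooth diagonalisation of $Q$ gives $F|_Y=\sum\pm h_i^2$ with $\langle h\rangle=\langle b\rangle$. Since $J_Y\subset\langle\psi,a\rangle$, the local algebra defined by $h$ on $Y$ is that of $\Sigma\cap\mathcal T$.

If $r=1$ and the multiplicity is $k$, then $h_1|_{\mu=0}$ vanishes to order $k$. The deformation $x^k+c_{k-2}x^{k-2}+\dots+c_0$ is right-versal [AGV]. So a $\mu$-dependent change of coordinate brings $\pm h_1$ to this form. ∎

For $k=2$ the solutions are given by $x(x^2+c_0(\mu))=0$. With one parameter and $c_0'(0)\neq0$, this is the periodic pitchfork. For general $k$, the real roots of the polynomial are the solutions on the fixed torus, and the remaining solutions are its other critical points.
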